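\documentclass{article}
\usepackage{amsfonts,amsthm,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RN}{\mathbb{R}^{N+1}_+}
\newcommand{\Hr}{H_{\rm rad}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}

\title{The pseudorelativistic Hartree equation with a nonnegative potential: a short existence proof, non existence and the role of the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mugnai's theorem on positive radial solitary waves for pseudorelativistic Hartree equations. The theorem is false as originally stated, constant kernels being counterexamples. We prove it for every nonzero kernel which vanishes at infinity in the mean, and below a sharp energy level for the other kernels.
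\end{abstract}

AMS Subject Classification: 35Q55, 35A15, 35J20, 35B09

\section{Introduction, background and main result}

In \cite{mug}, Mugnai looked for solitary waves $\psi=e^{-i\omega t}u(x)$ of a generalization of the boson star equation of \cite{FL}, \cite{LY}. Their profiles solve
\begin{equation}\label{P}
\sqrt{-\Delta+m^2}\,u-\omega u-\la\big(W\ast u^2\big)u+F_s(x,u)=0\quad\mbox{in }\R^N,
\end{equation}
where $N\geq2$, $m>0$, $W$ is a two body interaction and $F$ is a nonnegative potential. Before that, Coti Zelati and Nolasco \cite{czn} had treated $F=-|s|^p/p$ with kernels tending to zero at infinity. Later papers deal with external potentials \cite{cs}, other powers of the operator \cite{bmp} and bounded domains \cite{fm}, but we know of no later proof in the generality of \cite{mug}.

As in those papers, $u$ is regarded as the trace of a function $v$ of $X=(x,y)\in\RN=\R^N\times(0,\infty)$, and \eqref{P} becomes
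\begin{equation}\label{PN}
\begin{cases}
-\Delta v+m^2v=0&\mbox{in }\RN,\\
-v_y=\omega v+\la\big(W\ast v^2\big)v-F_s(x,v)&\mbox{on }\R^N\times\{0\}\simeq\R^N.
\end{cases}
\end{equation}

\begin{defi}
By a solution of \eqref{PN} we mean $v\in H^1(\RN)$ such that, for all $w\in H^1(\RN)$,
\begin{equation}\label{defsol}
\int_{\RN}(Dv\cdot Dw+m^2vw)\,dX=\int_{\R^N}\big[\omega v+\la(W\ast v^2)v-F_s(x,v)\big]w\,dx.
\end{equation}
\end{defi}

The hypotheses of \cite[Theorem 1.1]{mug} are the following, for a.e. $x$ and all $s$:
\begin{description}
\item[$F_1)$] $F:\R^N\times\R\to[0,\infty)$ is radial in $x$, its derivative $F_s$ is a Carath\'eodory function, and $F(x,0)=F_s(x,0)=0$;
\item[$F_2)$] $|F_s(x,s)|\leq C_1|s|^{\ell-1}+C_2|s|^{p-1}$, with $C_1,C_2>0$ and $2<\ell<p<\frac{2N}{N-1}$;
\item[$F_3)$] $0\leq sF_s(x,s)\leq4F(x,s)$;
\item[$W)$] $W\geq0$ is radial, and $W=W_1+W_2$ with $W_1\in L^r(\R^N)$, $\frac N2<r<\infty$, and $W_2\in L^\infty(\R^N)$.
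\end{description}
That theorem asserts that for all $\la>0$ and $\omega<m$ there is a nontrivial solution, radial in $x$, and that it is strictly positive in $\overline{\RN}$ if $F(x,s)\geq F(x,|s|)$.

{\em In this form the statement is false}: for $W\equiv1$ and $F\equiv0$, both admitted in \cite{mug}, zero is the only solution (Proposition \ref{nonex}). So, besides excluding $W\equiv0$, one has to restrict the kernel. We ask that it vanish at infinity in the mean:
\begin{description}
\item[$W_0)$] $\displaystyle\int_{B_1(x)}W\to0$ as $|x|\to\infty$.
\end{description}
Nothing else is added, and the condition $F(x,s)\geq F(x,|s|)$ is dropped.

\begin{theo}\label{main}
Assume $F_1)$--$F_3)$, $W)$ and $W_0)$, with $W$ not a.e. zero. Then for all $\la>0$ and $\omega<m$ problem \eqref{PN} has a solution $v$ which is radial in $x$ and strictly positive in $\overline{\RN}$. More precisely,
\begin{equation}\label{pos}
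\liminf_{\RN\ni X\to X_0}v(X)>0\quad\mbox{for every }X_0\in\overline{\RN}.
\end{equation}
\end{theo}

Solutions are smooth in the open half space, so \eqref{pos} makes sense. It says that $v$, and hence its trace, is bounded away from zero on bounded sets.

\begin{rem}\label{remW}
Condition $W_0)$ holds if $W$ or $W_2$ tends to zero at infinity, in particular for the Newton and Yukawa kernels. It also admits kernels with no limit, such as the characteristic function of $\bigcup_{j\geq1}\{j<|x|<j+1/j\}$.

In fact it covers every kernel for which the compactness argument of \cite{mug} can work. The proof of \cite[Lemma 2.1]{mug} rests on the claim that, for radial functions,
\begin{equation}\label{claim}
v_n\rightharpoonup v\mbox{ in }H^1(\RN)\quad\Longrightarrow\quad\int_{\R^N}(W\ast v_n^2)v_n(v_n-v)\,dx\to0.
\end{equation}
It is obtained there from a bound on $v_n(W_2\ast v_n^2)$ in $L^{q'}$ with $q'<2$, which fails for $W_2\equiv1$. We show in the Appendix that \eqref{claim} is {\em equivalent} to $W_0)$.
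\end{rem}

Without $W_0)$ the conclusion itself may fail, for every potential:

\begin{prop}\label{nonex}
Assume $F_1)$--$F_3)$ and $W)$, and let $\la>0$, $\omega<m$, $L\geq0$.
\begin{itemize}
\item[(a)] If $W\equiv L$ and $F\equiv0$, the only solution of \eqref{PN} is $v=0$.
\item[(b)] If $W\leq L$ and $W(x)\to L$ as $|x|\to\infty$, the only nonnegative solution of \eqref{PN} is $v=0$.
\end{itemize}
\end{prop}

Our last statement gives existence for an arbitrary kernel below an energy level. Here $J$ is the functional in \eqref{J} below.

\begin{prop}\label{level}
Assume $F_1)$--$F_3)$ and $W)$, and let $\la>0$, $\omega<m$ and $L=\|W_2\|_{L^\infty}>0$. The conclusion of Theorem $\ref{main}$ holds if some nonzero $u\in H^1(\RN)$, radial in $x$, satisfies
\begin{equation}\label{below}
\sup_{t\geq0}J(tu)<\frac{(m-\omega)^2}{4\la L}.
\end{equation}
The constant on the right cannot be increased.
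\end{prop}

From \cite{czn} and \cite{mug} we keep the mountain pass setting, and from \cite{mug} the bound on Palais--Smale sequences. The simplification lies in the other two parts of the proof.

Compactness comes from one decomposition of $\R^N$ into unit cubes. It replaces the embedding theorem for radial Besov spaces \cite{ss} and the chain of convolution estimates in \cite{mug}, and we never have to show separately that a weak limit is a critical point. The argument for Lemma \ref{cubes}(i) is due to Lions (see \cite{lions} and \cite[Lemma 1.21, Theorem 1.24]{willem}). Using Young's inequality cube by cube is a familiar device for amalgam spaces \cite{fs}.

Positivity comes from two test functions. The first is $v^-$, after the classical truncation, used for this equation on bounded domains in \cite{fm}; it replaces the deformation argument for $|v|$ in \cite{mug}. The second compares $v$ with an explicit barrier. This is Hopf's idea in weak form, and it needs no boundedness or boundary regularity of $v$. Hence the regularity theory developed in \cite{czn} and \cite{bmp} is avoided altogether.

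\section{Proofs of the existence results}

We write $H=H^1(\RN)$, $\Hr$ for the subspace of functions radial in $x$, $v^\pm=\max\{\pm v,0\}$, and $|v|_q$ for the $L^q(\R^N)$ norm of the trace. Since $|v|_2^2=-\int_{\RN}2vv_y\,dX$, we have
\begin{equation}\label{square}
\int_{\RN}(|Dv|^2+m^2v^2)\,dX=m|v|_2^2+\int_{\RN}\big[|D_xv|^2+(v_y+mv)^2\big]dX.
\end{equation}
As $\omega<m$, we may therefore give $H$ the equivalent Hilbert norm
\[
\|v\|^2=\langle v,v\rangle=\int_{\RN}(|Dv|^2+m^2v^2)\,dX-\omega|v|_2^2\ \geq\ (m-\omega)|v|_2^2.
\]

We use four textbook facts.
\begin{itemize}
\item For a cube $Q\subset\R^N$ and $2\leq q<\frac{2N}{N-1}$, the trace operator $H^1(Q\times(0,1))\to L^q(Q)$ is compact.
\item Young's inequality \cite{LL}: $\int|(K\ast f)g|\leq\|K\|_{L^r}\|f\|_{L^\sigma}\|g\|_{L^\sigma}$ if $r,\sigma\geq1$ and $\frac1r+\frac2\sigma=2$.
\item A nonnegative weak solution of $-\Delta v+m^2v=0$ in a connected open set is smooth, and is either zero or everywhere positive \cite{GT}.
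\item The Mountain Pass Theorem \cite{ar}, in the form of \cite[Theorem 2.2]{bn}: let $J$ be $C^1$ on a Hilbert space, with $J(0)=0<\inf_{\|v\|=\rho}J(v)$ and $J(u_0)<0$ for some $\|u_0\|>\rho$. Then there is a sequence with $J'(v_n)\to0$ and $J(v_n)\to\beta$, where $0<\beta\leq\max_{0\leq t\leq1}J(tu_0)$.
\end{itemize}

\begin{lem}\label{cubes}
{\rm(i)} If $z_n\rightharpoonup0$ in $\Hr$ and $2<q<\frac{2N}{N-1}$, then $|z_n|_q\to0$.

{\rm(ii)} Assume $W)$ and $W_0)$, and let $q=\frac{4r}{2r-1}\in\big(2,\frac{2N}{N-1}\big)$. For every $\ve>0$ there is $C_\ve$ such that, for all $f,g,h,z\in H$,
\begin{equation}\label{key}
\int_{\R^N}\big(W\ast|fg|\big)|hz|\,dx\leq\|f\|\,\|g\|\,\|h\|\,\big(\ve\|z\|+C_\ve|z|_q\big).
\end{equation}
\end{lem}

\begin{proof}
For $j\in\Z^N$ let $Q_j=j+(0,1)^N$ and $[v]_j=\|v\|_{L^q(Q_j)}$. Adding the trace inequalities on the cubes $Q_j\times(0,1)$ gives
\begin{equation}\label{sum}
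|v|_q^2\leq\sum_j[v]_j^2\leq C\|v\|^2.
\end{equation}

(i) Fix an integer $\nu\geq1$. Since $N\geq2$, every $Q_j$ far enough from the origin has $\nu$ pairwise disjoint rotated copies, so that $[z_n]_j^q\leq|z_n|_q^q/\nu\leq C/\nu$. On each of the finitely many other cubes $[z_n]_j\to0$, because the trace is compact. Hence $\sup_j[z_n]_j\to0$, and \eqref{sum} gives $|z_n|_q^q\leq C\|z_n\|^2\sup_j[z_n]_j^{q-2}\to0$.

(ii) For $k\in\Z^N$ let $\gamma_k$ be the $L^r$ norm of $W$ on $k+(-1,1)^N$. With $L=\|W_2\|_{L^\infty}$ we have $W\leq|W_1|+\min\{W,L\}$ and $\min\{W,L\}^r\leq L^{r-1}W$, so $\gamma_k\to0$ as $|k|\to\infty$ by $W_0)$. By Young's inequality with $\sigma=q/2$ on each pair of cubes, the left hand side of \eqref{key} is at most
\[
\sum_k\gamma_k\sum_j[f]_{j-k}[g]_{j-k}[h]_j[z]_j.
\]
By Cauchy--Schwarz and \eqref{sum}, the indices $k$ with $\gamma_k\leq\ve$ contribute together at most $C\ve\|f\|\|g\|\|h\|\|z\|$. Each of the finitely many other indices contributes at most $C\gamma_k\|f\|\|g\|\,|h|_q|z|_q$. Renaming $\ve$, we get \eqref{key}.
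\end{proof}

Now set
\begin{equation}\label{J}
J(v)=\frac12\|v\|^2+\int_{\R^N}F(x,v^+)\,dx-\frac\la4\int_{\R^N}\big(W\ast(v^+)^2\big)(v^+)^2dx.
\end{equation}
The second term is $C^1$ on $H$ by $F_1)$ and $F_2)$. So is the third, because $s\mapsto(s^+)^2$ has a Lipschitz derivative and the left hand side of \eqref{key} is at most $C\|f\|\|g\|\|h\|\|z\|$. Since $W$ is even,
\[
J'(v)w=\langle v,w\rangle+\int_{\R^N}\big[F_s(x,v^+)-\la\big(W\ast(v^+)^2\big)v^+\big]w\,dx.
\]

\begin{proof}[Proof of Theorem $\ref{main}$]
{\em Step 1: a critical point.} As $F\geq0$, we have $J(v)\geq\frac12\|v\|^2-C\|v\|^4$. For $u=e^{-|X|^2}$ the last integral in \eqref{J} is positive, so $J(tu)\to-\infty$ as $t\to\infty$, by $F_2)$ and $p<4$. The Mountain Pass Theorem in $\Hr$ gives a sequence with $J(v_n)\to\beta>0$ and $J'(v_n)\to0$ in the dual of $\Hr$. By $F_3)$,
\begin{equation}\label{bound}
\|v_n\|^2\leq4J(v_n)-J'(v_n)v_n=4\beta+o(1)(1+\|v_n\|).
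\end{equation}
Thus $(v_n)_n$ is bounded, and along a subsequence $z_n:=v_n-v\rightharpoonup0$ for some $v\in\Hr$. By $F_2)$ and Lemma \ref{cubes}(i),
\[
\int_{\R^N}|F_s(x,v_n^+)z_n|\,dx\leq C(|z_n|_\ell+|z_n|_p)\to0.
\]
Since also $J'(v_n)z_n\to0$, we obtain
\begin{equation}\label{zn}
\|z_n\|^2=\langle v_n,z_n\rangle+o(1)\leq\la\int_{\R^N}(W\ast v_n^2)|v_nz_n|\,dx+o(1).
\end{equation}
By Lemma \ref{cubes} the right hand side is at most $C\ve+o(1)$ for every $\ve>0$. Hence $v_n\to v$, $J(v)=\beta>0$, and the gradient $\nabla J(v)\in H$ is orthogonal to $\Hr$. This gradient also belongs to $\Hr$, because $J$, the norm and $v$ are invariant under $O(N)$. So $J'(v)=0$ on all of $H$. Finally $0=J'(v)v^-=-\|v^-\|^2$, and $v$ is a nontrivial nonnegative solution of \eqref{PN}.

\smallskip
{\em Step 2: every nontrivial nonnegative solution satisfies \eqref{pos}.} In $\RN$ such a $v$ is smooth and positive, so let $X_0=(x^0,0)$. Put $Q=x^0+(-\frac\pi2,\frac\pi2)^N$, and on $\Omega=Q\times(0,1)$ define
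\[
b(x,y)=\delta e^{\kappa(y-1)}\prod_{i=1}^N\cos(x_i-x_i^0),\qquad\kappa=\sqrt{N+m^2}+|\omega|+C_1+C_2,
\]
where $\delta\in(0,1]$ is such that $v(\cdot,1)\geq\delta$ on $\overline Q$. Then $b\leq v$ on the top and on the sides of $\Omega$. Therefore $w=(b-v)^+$, extended by zero outside $\Omega$, belongs to $H$. Since $-\Delta b+m^2b=(N+m^2-\kappa^2)b\leq0$ and $b_y=\kappa b$, Green's formula gives
\[
\int_\Omega(Db\cdot Dw+m^2bw)\,dX\leq-\kappa\int_Qbw\,dx.
\]
Where $w>0$ we have $0\leq v<b\leq1$, and so $F_s(x,v)\leq(C_1+C_2)v$. The Hartree term is nonnegative, so \eqref{defsol} gives
\[
\int_\Omega(Dv\cdot Dw+m^2vw)\,dX\geq-\kappa\int_Qvw\,dx.
\]
Subtracting, $\int_\Omega(|Dw|^2+m^2w^2)\,dX\leq-\kappa|w|_2^2\leq0$. Thus $v\geq b$ in $\Omega$, and the lower limit in \eqref{pos} is at least $\delta e^{-\kappa}>0$.
\end{proof}

The rest of the paper concerns kernels which need not satisfy $W_0)$.

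\begin{proof}[Proof of Proposition $\ref{level}$]
The kernel $\tilde W=(W-L)^+\leq|W_1|$ satisfies $W)$ and $W_0)$, and $W\leq\tilde W+L$. So the left hand side of \eqref{key} is still at most $C\|f\|\|g\|\|h\|\|z\|$, and $J$ is $C^1$. The supremum in \eqref{below} being finite, the last integral in \eqref{J} is positive at $u$. Hence Step 1 runs with this $u$ up to \eqref{zn}, and $4\la L\beta<(m-\omega)^2$.

In \eqref{zn} the contribution of $\tilde W$ tends to zero as before. That of $L$ is at most $\la L|v_n|_2^2\big(|z_n|_2^2+\int_{\R^N}|vz_n|\,dx\big)$. By Lemma \ref{cubes}(i), $|z_n|\rightharpoonup0$ in $L^2(\R^N)$, so the last integral tends to zero. Using \eqref{bound},
\[
\|z_n\|^2\leq\la L|v_n|_2^2|z_n|_2^2+o(1)\leq\frac{4\la L\beta}{(m-\omega)^2}\|z_n\|^2+o(1).
\]
Thus $z_n\to0$, and the remainder of the proof of Theorem \ref{main} applies unchanged.

For the last assertion take $u_R=e^{-|x/R|^2-my}$. By \eqref{square},
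\begin{equation}\label{flat}
\|u_R\|^2/|u_R|_2^2\to m-\omega\quad\mbox{as }R\to\infty.
\end{equation}
If $W\equiv L$ and $F\equiv0$, then $\sup_{t\geq0}J(tu_R)=\|u_R\|^4/(4\la L|u_R|_2^4)$ tends to the constant in \eqref{below}. In this case there is no nontrivial solution, by Proposition \ref{nonex}(a).
\end{proof}

\begin{rem}
If $W(x)\to\infty$ as $x\to0$, as for $W=1+1/|x|$ in $\R^3$, then \eqref{below} holds for all sufficiently negative $\omega$. Indeed, take $0\leq u\in\Hr$ with $|u|_2=1$ and support so close to the origin that $d=\int_{\R^N}(W\ast u^2)u^2dx>L$. Put $t=\tau\sqrt{m-\omega}$. Since $2<\ell<p<4$, as $\omega\to-\infty$ we have, uniformly in $\tau\geq0$,
\[
\frac{J(tu)}{(m-\omega)^2}\leq\frac{1+o(1)}2\tau^2-\frac{\la d-o(1)}4\tau^4\leq\frac{1+o(1)}{4\la d}.
\]
\end{rem}

\section{Proof of the non existence result}

\begin{proof}[Proof of Proposition $\ref{nonex}$]
Let $v$ be a solution and put $\mu=\omega+\la L|v|_2^2$.

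(a) The boundary condition is $-v_y=\mu v$. Let $\hat v$ be the Fourier transform of $v$ in $x$. For a.e. $\xi$ the function $\hat v(\xi,\cdot)\in H^1(0,\infty)$ solves $\hat v_{yy}=(|\xi|^2+m^2)\hat v$ with $-\hat v_y(\xi,0)=\mu\hat v(\xi,0)$. Therefore
\[
\hat v(\xi,y)=\hat v(\xi,0)e^{-y\sqrt{|\xi|^2+m^2}}\quad\mbox{and}\quad\big(\sqrt{|\xi|^2+m^2}-\mu\big)\hat v(\xi,0)=0.
\]
The factor in brackets vanishes only on a null set, so $v=0$.

(b) Suppose that $v\geq0$ is nontrivial. Step 2 above did not use $W_0)$, so \eqref{pos} holds. Set $a=\omega+\la W\ast v^2-F_s(x,v)/v$, and note that $a\leq\mu$. For $\varphi\in C_c^\infty(\overline{\RN})$ the function $w=\varphi^2/v$ belongs to $H$ and satisfies Picone's inequality $Dv\cdot Dw\leq|D\varphi|^2$. Hence \eqref{defsol} gives
\[
\int_{\R^N}(a-\omega)\varphi^2dx\leq\|\varphi\|^2.
\]
Now translate $\varphi$ to infinity in $x$. By dominated convergence, $(W\ast v^2)(x)\to L|v|_2^2$ as $|x|\to\infty$. The contribution of $F_s(x,v)/v$ tends to zero, because this function lies between $0$ and $C_1v^{\ell-2}+C_2v^{p-2}\in L^{2/(\ell-2)}+L^{2/(p-2)}$, and both exponents are in $(1,\infty)$. We obtain $(\mu-\omega)|\varphi|_2^2\leq\|\varphi\|^2$, which extends to all $\varphi\in H$ by density. Thus $\mu\leq m$, by \eqref{flat}.

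Finally, take $w=v$ in \eqref{defsol} and use \eqref{square}:
\[
m|v|_2^2+\int_{\RN}|D_xv|^2dX\leq\int_{\R^N}av^2dx\leq m|v|_2^2.
\]
So $v\in H$ does not depend on $x$, that is $v=0$, a contradiction.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of the equivalence in Remark $\ref{remW}$]
Assume $W)$. If $W_0)$ holds, \eqref{claim} follows from Lemma \ref{cubes}. If it fails, there are $\delta>0$ and points $x_n$ with $R_n=|x_n|\to\infty$ and $\int_{B_1(x_n)}W\geq\delta$. Take $0\leq v\in\Hr$ with trace equal to $1$ on $B_2(0)$. Then $W\ast v^2\geq\delta$ on $B_1(x_n)$ and, by symmetry, on the whole shell $\big||x|-R_n\big|<1$. The functions
\[
z_n(x,y)=R_n^{(1-N)/2}\Big(1-\big||x|-R_n\big|\Big)^+e^{-y}
\]
tend weakly to zero in $\Hr$, while $|z_n|_2$ has a positive limit. For $v_n=v+z_n$ the integral in \eqref{claim} is at least $\delta|z_n|_2^2$, so \eqref{claim} fails.
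\end{proof}

\end{document}
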